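\documentclass[12pt]{amsart}
\usepackage{amssymb,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\a{\alpha}
\def\b{\beta}
\def\ii{{\rm i}}
\def\Ga{\Gamma}
\def\G{{\bf \Gamma}}
\def\Z{{\bf Z}}
\def\esp{{\mathbb E}}
\def\rl{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\eps{\varepsilon}

\begin{document}

\title{On the zeros of the Wright function of the second kind}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the zeros of the Wright function $\phi(-\a,\b,z)$, which were so far located only near infinity. We prove that they are all real when $\a\le 1/3$ and $\b\le 1-\a/2$. The first bound cannot be increased, and the second one is exact for $\a=1/3$. We then consider a two-parameter family of integrals containing the stable densities, and find all its members having only real zeros. This extends a theorem of P\'olya from the symmetric case to an arbitrary asymmetry. As an application, the powers of order at least $2\a$ of a positive $\a$-stable random variable are hyperbolically completely monotone for $\a\le 1/3$.
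\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the zero set of the Wright function
$$\phi(a,\b,z)\;=\;\sum_{n\ge 0}\frac{z^n}{n!\,\Ga(\b+an)},\qquad a>-1,\ \b\in\rl,$$
in the range $a=-\a\in(-1,0)$, where it is said to be of the second kind. It is then a real entire function of order $1/(1-\a)$, and we will write
$$\Phi_\b(z)=\phi(-\a,\b,z),\qquad W_\b(x)=\Phi_\b(-x).$$
The most familiar instance is Mainardi's function $W_{1-\a}$, which gives the Green function of the time-fractional diffusion equation. It is also the density of $\Z_\a^{-\a}$, where $\Z_\a$ is the positive stable random variable with Laplace transform $e^{-\lambda^\a}$. We refer to \cite{GLM,Z} for background. Two classical special cases are
\begin{itemize}
\item $W_{1/2}(x)=\pi^{-1/2}e^{-x^2/4}$ for $\a=1/2$,
\item $W_{2/3}(x)=3^{2/3}{\rm Ai}(3^{-1/3}x)$ for $\a=1/3$.
\end{itemize}

For $a,\b>0$ all the zeros of $\phi(a,\b,\cdot)$ are real, by Laguerre's theory of multiplier sequences - see \cite{CC,BSi}. This theory does not apply when $a<0$, because $s\mapsto 1/\Ga(\b+as)$ then has positive zeros. What is known comes from the asymptotic analysis of Luchko \cite{Lu}, see also Section 2.4 in \cite{GLM}. If $\a>1/3$, there are infinitely many non-real zeros, unless $\a=1/2$ and $\b\in\{1/2,0,-1/2,\ldots\}$, where $\Phi_\b$ is a derivative of the Gaussian. If $\a<1/3$, the zeros of large modulus are positive. This leaves open whether the other zeros are real. To our knowledge the question has remained unanswered even for Mainardi's function. Our first result is the following.

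\begin{theorem}\label{T1}
One has

{\em (a)} If $\a\le 1/3$ and $\b\le 1-\a/2$, all the zeros of $\Phi_\b$ are real. They are simple if $\b<1-\a/2$.

{\em (b)} If $\a=1/3$ and $\b>5/6$, no zero of $\Phi_\b$ is real.
\end{theorem}

Together with \cite{Lu}, this decides the question for every $\a\in(0,1)$ when $\b\le 1-\a/2$, and for every $\b\in\rl$ when $\a\ge 1/3$. Some upper bound on $\b$ is always needed, since we will see in Proposition \ref{Large} that non-real zeros appear for large $\b$. We do not determine the exact set of admissible $\b>1-\a/2$ for $\a<1/3$.

Our second result deals with the entire functions
\begin{align*}
\Psi_\theta(z)\;&=\;\frac{1}{\pi\a}\int_0^\infty e^{-v^{1/\a}+zv\cos\theta}\,\sin(\theta+zv\sin\theta)\,dv\\
&=\;\frac1\pi\sum_{n\ge 0}\Ga(\a(n+1))\,\sin((n+1)\theta)\,\frac{z^n}{n!},
\end{align*}
where $\a\in(0,1)$ and $\theta\in(0,\pi)$. One has $\Psi_{\pi\a}=\Phi_{1-\a}$. By the series expansions in Section 2.4 of \cite{Z}, the strictly stable density with positivity parameter $\rho$ is, on $(0,\infty)$, equal to $\a x^{-\a-1}\Psi_{\pi\a\rho}(-x^{-\a})$ if its index is $\a<1$, and to $\a\Psi_{\pi\rho}(-x)$ if its index is $1/\a\in(1,2]$. Since $\Psi_{\pi-\theta}(z)=\Psi_\theta(-z)$, we may restrict to $\theta\le\pi/2$. The function $\Psi_{\pi/2}$ is a multiple of the cosine transform of $\exp(-v^{1/\a})$, and P\'olya \cite{P2} proved that it has only real zeros exactly when $1/\a$ is an even integer.

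\begin{theorem}\label{T2}
Let $\a\in(0,1)$ and $\theta\in(0,\pi/2]$. The function $\Psi_\theta$ has only real zeros if and only if there is an integer $k\ge 1$ such that
$$\theta=k\pi\a\qquad\mbox{and}\qquad 1/\a\,\in\,\{2k\}\cup[2k+1,\infty).$$
\end{theorem}

The isolated point $1/\a=2k$ is P\'olya's case. The endpoint $1/\a=2k+1$ gives the higher Airy functions, which belong to the circle of ideas of de Bruijn \cite{dB} and for which we claim no novelty. Among the strictly stable laws of index different from one, the theorem singles out the Gaussian law and the one-sided laws with index in $(0,1/3]\cup\{1/2\}$.

Our last main result is an application. A positive function $f$ on $(0,\infty)$ is hyperbolically completely monotone (HCM) if, for every $u>0$, the product $f(uv)f(u/v)$ is completely monotone in $v+1/v$. Bosch and Simon \cite{BoS} proved Bondesson's conjecture that $\Z_\a$ has an HCM density for $\a\le 1/2$, whence the same property for $\Z_\a^q$ with $|q|\ge 1$. Bosch \cite{Bo} conjectured that $|q|\ge\a/(1-\a)$ is the exact condition, but this was disproved for $\a<1/5$ by Hasebe, Simon and Wang \cite{HSW}. See \cite{HSW} also for Fourati's work on the range $\a\in[1/3,1/2]$, and \cite{Wa} for recent results on the powers of $\Z_\a$.

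\begin{theorem}\label{T3}
For $\a\le 1/3$ and $|q|\ge 2\a$, the density of $\Z_\a^q$ is {\em HCM}.
\end{theorem}

This recovers the conjectured exponent up to a factor smaller than two. We know of no earlier sufficient condition of order $\a$ as $\a\to 0$.

The method comes from the study of free stable laws in \cite{HSW}. There, $W_1$ is written after a change of variable as the Laplace transform of Kanter's random variable \cite{K}. The complete monotonicity of Kanter's density \cite{JS} gives a Stieltjes representation, and the analysis is reduced to the argument of the Wright function along the cut. We use this idea twice. The argument along the cut shows that $\Phi_\b$ does not vanish for $|\arg z|\ge\pi\a$. To enter the remaining sector we introduce a real counterpart of Kanter's variable, whose density is monotone for a convexity reason. Its Laplace transform has no zero in a half-plane, and this half-plane is large enough exactly when $\a\le 1/3$.

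The three theorems are proved in Section \ref{S2}. Section \ref{S3} contains the result for large $\b$ and a few further consequences.

\section{Proofs of the main results}\label{S2}

\subsection{Preliminaries}

Throughout, we set $p=1/\a$ and
$$Y(w)\;=\;(1-\a)(\a^\a w)^{1/(1-\a)},\qquad \arg Y(w)=\frac{\arg w}{1-\a}\cdot$$
We will use Wright's estimate \cite{W}, recalled in Section 2.1 of \cite{GLM}. For every $\eps>0$, one has
\begin{equation}\label{Wr}
W_\b(\zeta)\;=\;\kappa_{\a,\b}\,Y^{1/2-\b}e^{-Y}\big(1+O(1/Y)\big),\qquad Y=Y(\zeta),\quad \kappa_{\a,\b}>0,
\end{equation}
as $\zeta\to\infty$, uniformly for $|\arg\zeta|\le\min\{\pi,3\pi(1-\a)/2\}-\eps$. This range includes the sector $|\arg\zeta|\le\pi(1-\a)$. A comparison of the Taylor coefficients gives
\begin{equation}\label{Diff}
W_\b'=-W_{\b-\a}\qquad\mbox{and}\qquad W_{\b-1}(x)=(\b-1)W_\b(x)-\a xW_\b'(x).
\end{equation}
For $\a<1/2$, Fubini's theorem in Hankel's formula $2\pi\ii W_\b(x)=\int_H\sigma^{-\b}e^{\sigma-x\sigma^\a}d\sigma$ yields
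\begin{equation}\label{Frac}
W_{\b+\a\delta}(x)\;=\;\frac{1}{\Ga(\delta)}\int_x^\infty W_\b(t)(t-x)^{\delta-1}dt,\qquad \delta>0,\quad x,\b\in\rl.
\end{equation}

For $\b<1$, introduce the entire function of order $1/(1-\a)$
$$A_\b(w)\;=\;\int_0^\infty t^{-\b}e^{wt^\a-t}\,dt\;=\;\sum_{n\ge 0}\Ga(1-\b+\a n)\,\frac{w^n}{n!}\cdot$$
Its coefficients being positive, we have
\begin{equation}\label{Dom}
|A_\b(re^{\ii\chi})|<A_\b(r),\qquad r>0,\quad \chi\notin 2\pi\ZZ.
\end{equation}
The reflection formula for the Gamma function and the definition of $\Psi_\theta$ show that
\begin{align}
2\pi\ii\,\Phi_\b(z)&=e^{\ii\pi(1-\b)}A_\b(ze^{\ii\pi\a})-e^{-\ii\pi(1-\b)}A_\b(ze^{-\ii\pi\a}),\label{PhiA}\\
2\pi\ii\,\Psi_\theta(z)&=e^{\ii\theta}A_{1-\a}(ze^{\ii\theta})-e^{-\ii\theta}A_{1-\a}(ze^{-\ii\theta}).\label{PsiA}
\end{align}

We will need two classical facts on entire functions - see \cite{Le}. The first is the Phragm\'en-Lindel\"of principle. If a function is analytic and of order less than $\pi/\gamma$ in a sector of opening $\gamma$, and continuous up to the sides, then any bound for its modulus on the sides holds inside. The second concerns a real entire function $f$ of order in $(1,2)$. It has infinitely many zeros $z_n$, and if they are all real, then Hadamard's factorization gives
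\begin{equation}\label{Lag}
\Im(f'/f)<0\ \mbox{ for }\Im z>0,\qquad (f'/f)'=-\sum_n(z-z_n)^{-2}.
\end{equation}
Hence $f'$ has only real zeros, and $ff''<0$ at each zero of $f'$ which is not a zero of $f$. In particular, if the zeros of $f$ are simple, so are those of $f'$.

Our first lemma follows the computation along the cut in Proposition 1 of \cite{HSW}.

\begin{lemma}\label{L1}
Let $\a\in(0,1)$ and $\b\in[0,1)$. Then $W_\b>0$ on $(0,\infty)$, and $\Phi_\b$ has no zero $z\ne0$ with $\pi\a\le|\arg z|\le\pi$.
\end{lemma}

\begin{proof}
The map $\zeta\mapsto Y(\zeta)$ sends the sector $0\le\arg\zeta\le\pi(1-\a)$ onto the closed upper half-plane. Define there
$$C(Y)\;=\;Y^\b e^{Y}W_\b(\zeta).$$
This function is continuous, analytic inside, and real on $(0,\infty)$. One has $C(0)=0$, and $C(Y)=O(|Y|^{1/2})$ at infinity by (\ref{Wr}). If $\arg Y=\pi$, then $-\zeta=re^{-\ii\pi\a}$ with $r>0$, and (\ref{PhiA}) reads
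$$C(Y)\;=\;\frac{\ii}{2\pi}\,|Y|^\b e^{-|Y|}\big(A_\b(r)-e^{2\ii\pi\b}A_\b(re^{-2\ii\pi\a})\big).$$
By (\ref{Dom}), the imaginary part is positive. The Phragm\'en-Lindel\"of principle for $e^{\ii C}$ and the minimum principle now give $\Im C>0$ for $0<\arg Y\le\pi$. Since $C$ is analytic across $(0,\infty)$, it is increasing there, hence positive. We conclude by conjugation.
\end{proof}

\begin{remark}
The proof shows that $C$ is a complete Bernstein function. For $\b=1$, the corresponding statement is the complete monotonicity of Kanter's density.
\end{remark}

We now turn to the real counterpart. Consider the convex function
$$h(v)\;=\;\frac{v^p-pv+p-1}{p-1},\qquad v\ge 0,$$
which satisfies $h(0)=1$ and $h(1)=h'(1)=0$. Set $a=p(1-\b)-1$, and let $\rho$ be the density of the image of the measure $v^a\,dv$ under $h$. For $w>0$, the substitution $t=(\a w)^{1/(1-\a)}v^p$ gives
\begin{equation}\label{AB}
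A_\b(w)\;=\;p(p-1)^{\b-1}\,Y^{-\b}e^{Y}B(Y),\qquad B(Y)=Y\int_0^\infty e^{-Ys}\rho(s)\,ds,
\end{equation}
with $Y=Y(w)$. By analytic continuation this holds for $|\arg w|<\pi(1-\a)/2$, that is for $\Re Y>0$. Recall that for a non-negative, non-increasing, locally integrable function $g$ on $[0,\infty)$,
\begin{equation}\label{Bern}
Y\int_0^\infty e^{-Ys}g(s)\,ds\;=\;g(\infty)+\int_0^\infty(1-e^{-Ys})\,(-dg(s)),\qquad \Re Y>0.
\end{equation}
The use of monotonicity to exclude zeros from a half-plane goes back to P\'olya \cite{P1}.

\begin{lemma}\label{L2}
Assume one of the following conditions.

{\em (i)} $0\le\b\le 1-\a$ and $0<\delta<\pi/2$.

{\em (ii)} $\a\le 1/5$, $1-\a<\b\le 1-\a/2$ and $\delta=\pi/4$.

\noindent
Then, in the sector $|\arg Y|\le\delta$, the function $\Re B(Y)$ is positive, and it is bounded away from zero for $|Y|\ge 1$.
\end{lemma}

\begin{proof}
In case (i) we have $1\le a+1\le p$, so that $h$ is a convex function of $u=v^{a+1}$. The length of the interval $\{u\ge0,\ h\le s\}$ is therefore concave in $s$, which means that $\rho$ is non-increasing. By (\ref{Bern}), $B$ is positive and non-decreasing on $(0,\infty)$, and $\Re B(Y)\ge B(\Re Y)$. The claim follows.

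In case (ii) we have $p\ge 5$ and $a\in[-1/2,0)$. Write $\rho=\rho_++\rho_-$ for the contributions of $v>1$ and $v<1$. The first one, $\rho_+(h(v))=v^a/h'(v)$, is decreasing. The second one lives on $(0,1)$, with
$$\rho_-(h(v))\;=\;\frac{v^a}{|h'(v)|}\;=\;\frac{p-1}{p\,v^{|a|}(1-v^{p-1})}\cdot$$
It decreases on $(0,s_0)$ and increases on $(s_0,1)$, where $s_0=h(v_0)$ and
$$v_0^{p-1}=\frac{|a|}{|a|+p-1}\le\frac19\cdot$$
Its minimum is $m=\rho_-(s_0)\ge 4/5$. Set $\eta=(\rho_--m){\bf 1}_{(s_0,1)}\ge 0$. Then $\rho-\eta$ is non-increasing and has a jump of size $m$ at $s=1$. By (\ref{Bern}),
\begin{equation}\label{Split}
\Re B(Y)\;\ge\;\frac45\,(1-e^{-\Re Y})\;+\;\int_0^1\Re(Ye^{-Ys})\,\eta(s)\,ds.
\end{equation}

We may suppose $\chi=\arg Y\in[0,\pi/4]$. With $x=s\,\Re Y$, one has
$$s\,\Re(Ye^{-Ys})\;=\;\frac{xe^{-x}}{\cos\chi}\,\cos(x\tan\chi-\chi).$$
The angle $x\tan\chi-\chi$ is at least $-\pi/4$. It is at most $1$ if $x\le 1$, and at most $x-\pi/4$ if $x\ge 1$. Hence the right-hand side is non-negative for $x\le 3\pi/4$, which settles the case $\Re Y\le 3\pi/4$. For $x>3\pi/4$ it is at least
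$$-\sqrt2\,xe^{-x}\min\{1,x-3\pi/4\}\;\ge\;-0.15\sqrt2,$$
as one sees by separating $x\le 3$ from $x\ge 3$.

It remains to bound $\int\eta(s)\,ds/s$. For $v<v_0$, we have $m|h'(v)|\ge m|h'(v_0)|=v_0^a\ge 1$, and
$$\frac{h(v)}{1-v}\;=\;1-\frac{v(1-v^{p-1})}{(p-1)(1-v)}\;\ge\;1-\frac{1}{(p-1)\log(1/v)}\;\ge\;1-\frac1{\log 9}\;>\;\frac12\cdot$$
Therefore
$$\int_0^1\eta(s)\,\frac{ds}{s}\;=\;\int_0^{v_0}\frac{v^a-m|h'(v)|}{h(v)}\,dv\;\le\;2\int_0^1\frac{v^{-1/2}-1}{1-v}\,dv\;=\;4\log 2.$$
For $\Re Y>3\pi/4$, the first term in (\ref{Split}) exceeds $0.7$, and the second one is at least $-0.6\sqrt2\log 2>-0.6$. This completes the proof.
\end{proof}

From this we derive an inequality of Hermite-Biehler type in a sector.

\begin{lemma}\label{L3}
Assume either $0\le\b\le 1-\a$ and $0<\theta<\pi(1-\a)/2$, or $\a\le 1/5$, $1-\a<\b\le 1-\a/2$ and $\theta=\pi\a$. Then
$$Q(z)\;=\;\frac{A_\b(ze^{\ii\theta})}{A_\b(ze^{-\ii\theta})}$$
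is analytic on the closed sector $0\le\arg z\le\theta$. One has $|Q(z)|<1$ for $z\neq0$ with $0<\arg z\le\theta$, and $Q'\neq 0$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
In the second case we have $\theta/(1-\a)\le\pi/4$. So in both cases, (\ref{AB}) and Lemma \ref{L2} show that $A_\b$ has no zero in the sector $|\arg w|\le\theta$, and that $1/A_\b$ grows at most polynomially there. Hence $Q$ is analytic and of order at most $1/(1-\a)<\pi/\theta$ in the sector $0\le\arg z\le\theta$. One has $|Q|=1$ on the positive axis by conjugation, and $|Q|<1$ on the ray $\arg z=\theta$ by (\ref{Dom}). The Phragm\'en-Lindel\"of and maximum principles give the inequality. Finally, if $Q'$ vanished at some $x>0$, then $|Q|$ would exceed one at points of the upper half-plane arbitrarily close to $x$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

\subsubsection{The case $0\le\b\le 1-\a$, and the case $\a\le 1/5$ with $\b\ge 0$}\label{C1}
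Suppose first $\a<1/3$, which is equivalent to $\pi\a<\pi(1-\a)/2$. We can apply Lemma \ref{L3} with $\theta=\pi\a$. By (\ref{PhiA}), the zeros of $\Phi_\b$ in the sector $0\le\arg z\le\pi\a$ are the solutions of $Q(z)=e^{-2\ii\pi(1-\b)}$. So they are real, and the positive ones are simple. By conjugation and Lemma \ref{L1}, there is no other zero. The origin is a zero only for $\b=0$, and then $\Phi_0'(0)=1/\Ga(-\a)\ne0$.

For $\a=1/3$ and $0\le\b\le 2/3$, the reality of the zeros follows from Hurwitz's theorem on letting $\a\uparrow 1/3$. Their simplicity is a consequence of Lemma \ref{L4} below.
\qed

\subsubsection{The case $1/5<\a\le 1/3$ and $1-\a<\b\le 1-\a/2$}
We will increase $\b$ from $1-\a$. The next lemma prevents the real zeros from colliding.

\begin{lemma}\label{L4}
If $1/5\le\a\le 1/3$ and $\b<1-\a/2$, then $W_\b$ has no multiple real zero.
\end{lemma}

\begin{proof}
Suppose $W_\b(x_0)=W_\b'(x_0)=0$. The integrals below are over $(x_0,\infty)$, and they converge by (\ref{Wr}). The second identity in (\ref{Diff}) gives
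$$I\;=\;\int W_\b W_{\b-1}\;=\;\Big(\b-1+\frac\a2\Big)\int W_\b^2\;<\;0.$$
On the other hand $W_{\b-1}=W_{\b-1+2\a}''$, so that two integrations by parts yield
$$I\;=\;\int W_{\b-2\a}W_{\b-1+2\a}.$$
The two indices differ by $\a\delta$, with $\delta=|4-p|\in[0,1]$. Let $F$ be the factor with the smaller index. If $\delta=0$, then $I=\int F^2\ge0$. Otherwise, (\ref{Frac}) gives
$$I\;=\;\frac{1}{2\Ga(\delta)}\iint F(x)F(t)\,|x-t|^{\delta-1}dx\,dt\;\ge\;0,$$
because the kernel is positive semi-definite for $\delta\in(0,1]$. This is a contradiction.
\end{proof}

Let $\b\in[1-\a,1-\a/2)$. Since $0<\b-\a\le 1-\a$, we know from \ref{C1} that the zeros of $\Phi_\b'=\Phi_{\b-\a}$ are positive and simple. Call them $x_1(\b)<x_2(\b)<\cdots$. By Hurwitz's theorem each $x_j(\b)$ is continuous in $\b$. By Lemma \ref{L4}, the sign of $\Phi_\b(x_j(\b))$ is then independent of $\b$. For $\b=1-\a$ these signs alternate with $j$, by \ref{C1} and (\ref{Lag}). Hence they always do, and $\Phi_\b$ has one zero $z_j$ in each interval $(x_j,x_{j+1})$.

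To see that there is no other zero, we use the classical interlacing product
$$P(z)\;=\;\prod_{j\ge1}\frac{1-z/z_j}{1-z/x_j}\cdot$$
It converges because $\sum_j(1/x_j-1/z_j)<\infty$. For $\Im z>0$, its argument is the total angle under which the disjoint intervals $(x_j,z_j)$ are seen from $z$, and so lies in $(0,\pi)$. Thus $-1/P$ is a Pick function, and $1/P(z)=O(|z|)$ along the four rays $\arg z\in\{\pm\pi/4,\pm3\pi/4\}$.

By Hadamard's factorization, $\Phi_\b'P$ is an entire function of order less than two, whose zeros are the $z_j$. Therefore $G=\Phi_\b/(\Phi_\b'P)$ is entire of order less than two. Along the four rays, $\Phi_\b/\Phi_\b'\to0$ by (\ref{Wr}), whence $G(z)=o(|z|)$. The Phragm\'en-Lindel\"of principle and Liouville's theorem show that $(G(z)-G(0))/z$ is constant, and this constant is zero. So $G$ is constant, and the $z_j$ are the only zeros of $\Phi_\b$. The endpoint $\b=1-\a/2$ follows from Hurwitz's theorem.
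\qed

\subsubsection{The case $\b<0$}
Choose $n\ge1$ such that $\b+n\a\in[0,\a)$. The zeros of $\Phi_{\b+n\a}$ are real and simple by \ref{C1}. By (\ref{Lag}), the same is true of its $n$-th derivative $\Phi_\b$. This ends the proof of Part (a).
\qed

\subsubsection{The case $\a=1/3$ and $\b>5/6$}
By (\ref{Diff}), the function $W=W_\b$ solves $W'''=(1-\b)W+xW'/3$. Setting $F=(W')^2-2WW''+xW^2/3$, we get
$$F'\;=\;(2\b-5/3)\,W^2.$$
Since $F(+\infty)=0$ by (\ref{Wr}), the function $F$ is negative on $\rl$. At a real zero of $W$ we would have $F=(W')^2\ge0$, which proves Part (b).
\qed

\begin{remark}
(a) For $\a=1/3$ and $\b=5/6$ one has $F\equiv0$. This says that $\sqrt{W}$ solves $12u''=xu$ on $(0,\infty)$, so that $W_{5/6}(x)$ is a multiple of ${\rm Ai}(12^{-1/3}x)^2$. All the zeros are then double, and they leave the real axis together when $\b$ crosses $5/6$.

(b) In \cite{GLM}, the positivity and simplicity of the large zeros is also stated for $\a=1/3$. We see that at this endpoint the restriction $\b<5/6$ is required.
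\end{remark}

\subsection{Proof of Theorem \ref{T2}}

In this paragraph we write $A=A_{1-\a}$.

\subsubsection{The only if part}
We have $A(-\xi)=p\int_0^\infty e^{-\xi v-v^p}dv$. Rotating the path by an angle less than $\pi\a/2$ and applying Watson's lemma, we obtain
$$A(-\xi)\;=\;p\,\xi^{-1}-p\,\Ga(1+p)\,\xi^{-1-p}+O(|\xi|^{-1-2p})$$
at infinity, in every closed subsector of $|\arg\xi|<\pi(1+\a)/2$. For $0<\vartheta<\pi(1+\a)/2$ and $|\arg\zeta|$ small, (\ref{PsiA}) then gives
$$\pi\,\Psi_\vartheta(-\zeta)\;=\;p\,\Ga(1+p)\sin(p\vartheta)\,\zeta^{-1-p}+O(|\zeta|^{-1-2p}).$$
Suppose that the condition of the theorem fails. If $\theta\notin\pi\a\ZZ$, take $\vartheta=\theta$. Otherwise $\theta=k\pi\a$ with $2k<p<2k+1$, and we take $\vartheta=\pi-\theta<\pi(1+\a)/2$. In both cases $\sin(p\vartheta)\neq0$. Hence $\log|\Psi_\theta(z)|=O(\log|z|)$ at infinity in some open sector of the upper half-plane.

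Assume that all the zeros are real. The functions
$$u_R(z)\;=\;R^{-1/(1-\a)}\log|\Psi_\theta(Rz)|,\qquad R\ge1,$$
are harmonic in the upper half-plane. They are locally uniformly bounded above, because $\pi|\Psi_\theta(z)|\le A(|z|)$ and $\log A(r)\sim Y(r)$ by (\ref{AB}). They tend to zero on an open set as $R\to\infty$, hence everywhere by Harnack's compactness principle. But (\ref{PsiA}) and the integral defining $A$ show that
$$2\pi\,|\Psi_\theta(Re^{\ii\theta})|\;\ge\;A(R)-A(R\cos2\theta)\;\sim\;A(R).$$
So $u_R(e^{\ii\theta})$ does not tend to zero, a contradiction.
\qed

\subsubsection{The if part}
The case $p=2k$ is P\'olya's theorem \cite{P2}, and the case $p=2k+1$ follows from the case $p>2k+1$ by Hurwitz's theorem. So let $\theta=k\pi\a$ with $p>2k+1$, that is $\theta<\pi(1-\a)/2$. By Lemma \ref{L3} and (\ref{PsiA}), $\Psi_\theta$ has no zero with $0<|\arg z|\le\theta$. It remains to prove that $\Psi_\theta(-\zeta)\neq0$ for $0<\arg\zeta<\pi-\theta$. When $k\ge2$ there are infinitely many zeros on the side $\zeta>0$ of this sector. We will show that they exhaust the total count.

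We build $\Psi_\theta$ from Mainardi's function through imaginary shifts in $\log\zeta$, in the spirit of \cite{dB}. Set $\psi_0(\zeta)=\zeta W_{1-\a}(\zeta)$ and, for $1\le j\le k-1$,
$$\psi_j(\zeta)\;=\;e^{\ii\eta_j}\psi_{j-1}(\zeta e^{\ii\pi\a})+e^{-\ii\eta_j}\psi_{j-1}(\zeta e^{-\ii\pi\a}),\qquad \eta_j=\frac{j\pi}{k}-\frac\pi2\cdot$$
The $j$-th step multiplies the coefficient of $\zeta^m$ by $2\sin(m\pi\a+j\pi/k)$. Since $\a<1/k$, we have $\psi_j'(0)>0$. The identity $\sin kx=\sin x\prod_{j=1}^{k-1}2\sin(x+j\pi/k)$ gives
$$\psi_{k-1}(\zeta)\;=\;\zeta\,\Psi_\theta(-\zeta).$$

We first describe $\psi_j$ at infinity. By (\ref{Wr}), $\psi_0\sim E_0=c\,Y^{1/2}e^{-Y}$ for $|\arg\zeta|\le\pi(1-\a)$, with $c>0$. Set $E_j(\zeta)=e^{\ii(\eta_1+\cdots+\eta_j)}E_0(\zeta e^{\ii j\pi\a})$, whose continuous argument is
$$\omega_j(\zeta)\;=\;\eta_1+\cdots+\eta_j+\tfrac12\arg Y(\zeta e^{\ii j\pi\a})-\Im Y(\zeta e^{\ii j\pi\a}).$$
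The function $\psi_j$ is a linear combination of the $\psi_0(\zeta e^{\ii(j-2l)\pi\a})$ with $0\le l\le j$. In the sector $0\le\arg\zeta\le\chi_j=\pi-(j+1)\pi\a$, the terms with $0<l<j$ are exponentially smaller than the term $l=0$. Hence, uniformly there,
\begin{equation}\label{AsPsi}
\psi_j\;=\;E_j\,(1+R_j+o(1)).
\end{equation}
Here $R_0=0$. For $j\ge1$, $R_j(\zeta)$ is a unimodular constant times $\exp(2\ii\sigma_jY(\zeta))$, where $\sigma_j=\sin(j\pi\a/(1-\a))>0$, and $R_j(r)=e^{-2\ii\omega_j(r)}$ for $r>0$.

Call $r>0$ $j$-admissible if $\omega_j(r)\in\pi\ZZ$. Every $r$ is $0$-admissible. For $j\ge1$ there are arbitrarily large $j$-admissible $r$, since $\omega_j(r)\to-\infty$. For such an $r$ one has $R_j(r)=1$. Putting $\chi'=\chi/(1-\a)$, the modulus and the argument of $R_j(re^{\ii\chi})$ are then
$$\exp(-2\sigma_jY(r)\sin\chi')\qquad\mbox{and}\qquad -2\sigma_jY(r)(1-\cos\chi').$$
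For $0\le\chi\le\chi_j$, the angle $\chi'$ stays away from $\pi$. So whenever this argument is at most $-\pi/2$, the modulus is less than some fixed constant smaller than one. Thus $\Re(1+R_j)$ is bounded away from zero on these arcs, and the last factor in (\ref{AsPsi}) does not wind around the origin.

Let $N_j(r)$ be the number of zeros of $\psi_j$ in $(0,r)$, with multiplicity. We will prove by induction that
\begin{equation}\label{Count}
\pi N_j(r)+\omega_j(r)\;\ge\;0\qquad\mbox{for all large $j$-admissible $r$.}
\end{equation}
This is clear for $j=0$. Assume it for some $j\le k-1$ and fix $\chi\in(0,\chi_j]$. By (\ref{AsPsi}), $\psi_j(te^{\ii\chi})\sim E_j(te^{\ii\chi})$ as $t\to\infty$. Let $q$ be the real polynomial with $q(0)=1$ whose zeros are the positive zeros of $t\mapsto\psi_j(te^{\ii\chi})$, with the same multiplicities, and let $d$ be its degree. Let $\Theta(t)$ be the continuous argument of $\psi_j(te^{\ii\chi})/q(t)$, with $\Theta(0+)=\chi$. Then $\Theta(t)-\omega_j(te^{\ii\chi})$ has a finite limit $D$ as $t\to\infty$.

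Let $n(r)$ be the number of zeros of $\psi_j$ with $0<|\zeta|<r$ and $0<\arg\zeta\le\chi$. We apply the argument principle to this sector, indenting the contour so as to leave out the real zeros and to take in those on the ray. For large $j$-admissible $r$, we obtain
$$2\pi n(r)\;=\;-\pi N_j(r)+\big(\omega_j(re^{\ii\chi})-\omega_j(r)\big)-\big(\Theta(r)-\pi d\big)+o(1).$$
In view of (\ref{Count}), this implies
\begin{equation}\label{Def}
D\;\le\;\pi d-2\pi n(\infty).
\end{equation}

If $j\le k-2$, we take $\chi=\pi\a\le\chi_j$. For $t>0$,
$$\psi_{j+1}(t)\;=\;2q(t)\,\Re\Big(e^{\ii\eta_{j+1}}\,\frac{\psi_j(te^{\ii\pi\a})}{q(t)}\Big).$$
The expression in brackets has argument $\eta_{j+1}+\Theta(t)$, which starts in $(-\pi/2,\pi/2)$. By (\ref{Def}), at a large $r$ with $\omega_{j+1}(r)=-N\pi$, this argument is at most $-(N-d)\pi+o(1)$. So the real part vanishes at least $N-d$ times on $(0,r)$. Adding the $d$ zeros of $q$, we get $N_{j+1}(r)\ge N$, which completes the induction.

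Finally, take $j=k-1$ and $\chi=\chi_{k-1}=\pi-\theta$. On this ray, (\ref{PsiA}) gives
$$\psi_{k-1}(te^{\ii\chi})\;=\;\frac{\ii t}{2\pi}\big(A(t)-e^{-2\ii\theta}A(te^{-2\ii\theta})\big),$$
which has positive imaginary part by (\ref{Dom}). Hence $d=0$ and $\Theta(t)\in(0,\pi)$. Moreover $\omega_{k-1}(te^{\ii\chi})=\pi/2$, because $\eta_1+\cdots+\eta_{k-1}=0$ and $\chi+(k-1)\pi\a=\pi(1-\a)$. Therefore $D\ge-\pi/2$, and (\ref{Def}) forces $n(\infty)=0$.
\qed

\subsection{Proof of Theorem \ref{T3}}

Let $\a\le1/3$ and $0<\b\le1-\a/2$. By Theorem \ref{T1} and Lemma \ref{L1}, the zeros $z_n$ of $\Phi_\b$ are positive. Hence $\sum z_n^{-2}<\infty$ and
\begin{equation}\label{Had}
\Ga(\b)\,W_\b(x)\;=\;e^{-cx}\prod_{n\ge1}\Big(1+\frac{x}{z_n}\Big)e^{-x/z_n},\qquad c=\frac{\Ga(\b)}{\Ga(\b-\a)}\cdot
\end{equation}
We take $\b=1-\a$, so that $c>0$. If $\G_t$ denotes a Gamma random variable with shape $t$, one has the elementary formulas
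$$\esp\big[e^{-\lambda/(4\G_{1/2})}\big]=e^{-\sqrt\lambda}\qquad\mbox{and}\qquad\esp\big[e^{-\lambda/(4\G_{3/2})}\big]=(1+\sqrt\lambda)\,e^{-\sqrt\lambda}.$$
So $\Ga(1-\a)W_{1-\a}(\sqrt\lambda)$ is the Laplace transform of the independent sum
$$\frac{c^2}{4\G_{1/2}}\;+\;\sum_{n\ge1}\frac{1}{4z_n^2\,\G_{3/2}^{(n)}},$$
which converges because $\esp[1/\G_{3/2}]<\infty$.

We now use standard results from Chapters 3, 5 and 6 of \cite{B}. Inverse Gamma laws are generalized Gamma convolutions, this class is closed under independent sums and weak limits, and the Laplace transforms of its members are HCM. Consequently the density $W_{1-\a}(\sqrt x)/(2\sqrt x)$ of $\Z_\a^{-2\a}$ is HCM. Since random variables with an HCM density are stable under powers of absolute order at least one, the proof is complete.
\qed

\section{Further results}\label{S3}

\subsection{Non-real zeros for large $\b$}

Here we show that the bound on $\b$ in Theorem \ref{T1} cannot be removed for any value of $\a$. The obstruction is a sign change in a sequence of Fuss-Catalan type.

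\begin{proposition}\label{Large}
For every $\a\le1/3$, the function $\Phi_\b$ has non-real zeros for all $\b$ large enough.
\end{proposition}

\begin{proof}
Suppose that $\Phi_\b$ has only real zeros along some sequence $\b\to\infty$. These zeros are positive by Lemma \ref{L1} and (\ref{Frac}), so that (\ref{Had}) holds, and
$$\frac{W_{\b-\a}(x)}{W_\b(x)}\;=\;c+\sum_{n\ge1}\frac{x}{z_n(z_n+x)}$$
is a Bernstein function on $(0,\infty)$.

Fix $x>0$ and put $\zeta=p\b^{1-\a}x$. We move Hankel's contour to a vertical line and substitute $\sigma=\b\tau$. Up to a constant, the integrand for $W_\b(\zeta)$ becomes $\exp\b(\tau-px\tau^\a-\log\tau)$, and the one for $W_{\b-\a}(\zeta)$ has the extra factor $(\b\tau)^\a$. There is a non-degenerate saddle at the positive root $\tau_x$ of $\tau=1+x\tau^\a$. On the vertical line through $\tau_x$, the modulus of the first integrand decreases with $|\Im\tau|$, because $|\tau|$ and $\Re\,\tau^\a$ increase. Laplace's method gives
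$$\b^{-\a}\,W_{\b-\a}(\zeta)/W_\b(\zeta)\;\longrightarrow\;\tau_x^\a.$$
So $x\mapsto\tau_x^\a$ is a Bernstein function, as a pointwise limit of such functions. By Lagrange's inversion formula, for small $x$,
$$\tau_x^\a\;=\;\sum_{n\ge0}\frac1{n+1}\binom{\a(n+1)}{n}x^n.$$
Choose $n$ with $1<\a(n+1)<2$. Then $n\ge3$ and the coefficient of $x^n$ has the sign of $(-1)^n$, which is impossible for a Bernstein function.
\end{proof}

\subsection{Other consequences of the factorization}

The following facts are known for the Airy function, and our results extend them to a continuum of Wright functions.

\begin{corollary}
Let $\a\le1/3$ and $0<\b\le1-\a/2$.

{\em (a)} For every $N\ge1$, the polynomial $\sum_{n=0}^N\binom Nn x^n/\Ga(\b-\a n)$ has only real zeros.

{\em (b)} The function $\lambda\mapsto W_\b(0)/W_\b(\lambda)$ is, for $\lambda>-\min_n z_n$, the Laplace transform of $\sum_n({\bf L}_n-1)/z_n-c$, where the ${\bf L}_n$ are independent unit exponential random variables.

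{\em (c)} The function $W_\b$ is strictly log-concave on $[0,\infty)$.
\end{corollary}

\begin{proof}
By (\ref{Had}), $\Phi_\b$ belongs to the Laguerre-P\'olya class, and (a) is the reality of the zeros of its Jensen polynomials - see Chapter VIII of \cite{Le}. Part (b) is a restatement of (\ref{Had}), and (c) follows from (\ref{Lag}).
\end{proof}

\begin{remark}
For $\b\ge\a$, the log-concavity of $W_\b$ was proved by Ferreira and Simon \cite{FS}, who left the range $0<\b<\a$ open. Part (c) settles this range for $\a\le1/3$.
\end{remark}

\end{document}
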